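\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Optimal Orlicz domains in Sobolev embeddings modulo potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all pairs of rearrangement-invariant spaces $X$, $Y$ such that
every vector field in $W^mX(\Omega)$ can be moved into $Y$ by subtracting an
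equally regular potential field, such as a gradient, a curl or an exact form.
This is a reduction principle for decompositions of Bourgain--Brezis type. The
Hardy operator of the classical theory is replaced by multiplication by a power.
No restriction is placed on $X$ or $Y$, and traces and zero boundary values are
included. Modulo potentials, a largest Orlicz domain therefore exists for every
Marcinkiewicz or Orlicz target, also when the ordinary Sobolev embedding has none.
\end{abstract}

\keywords{Optimal Orlicz domain, Sobolev embedding, Bourgain--Brezis
decomposition, reduction principle, Marcinkiewicz space}
\subjclass[2020]{46E30, 46E35, 35F35, 26D10}
\maketitle

\section{Introduction and main results}

Suppose that a Sobolev space $W^mX(\Omega)$ narrowly fails to embed into a
function space $Y$. We ask when the failure can be repaired, for vector fields,
by subtracting a potential field of the same regularity, and which Orlicz space
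$X$ is the largest one allowing such a repair.

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain with $|\Omega|=1$,
$m$ is an integer with $1\le m<n$, and $n-m\le d\le n$. Let $\fM_d$ be the class
of Borel probability measures $\mu$ on $\overline\Omega$ with
$\sup_{x,r}r^{-d}\mu(B(x,r))<\infty$. Lebesgue measure belongs to $\fM_n$, and
normalized surface measure on $\partial\Omega$ belongs to $\fM_{n-1}$. We put
\[
 \alpha=\frac mn,\qquad \beta=\frac nd,\qquad \kappa=1-\beta(1-\alpha)\in[0,1).
\]

For rearrangement-invariant (r.i.)\ spaces $X$ and $Y$, the trace operator
$\Tr$ maps $W^mX(\Omega)$ into $Y(\mu)$ for every $\mu\in\fM_d$ exactly when
\[
 H_\alpha^\beta f(t)=\int_{t^\beta}^1 f(s)\,s^{\alpha-1}\,ds
\]
is bounded from $X$ to $Y$ \cite{KP,CPS}. Among Orlicz spaces the two sides of
the embedding behave differently. A smallest Orlicz target always exists
\cite{Ci}, but a largest Orlicz domain need not, for instance when $Y=L^\infty$
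\cite{CP}. For a Marcinkiewicz target with fundamental function $\varphi$, Musil
\cite{Mu} showed that the only candidate is the Orlicz space $L^B$ with
\begin{equation}\label{eq:cand}
 \varphi_{L^B}(t)\simeq t\sup_{t<s<1}\varphi(s^{1/\beta})\,s^{\alpha-1},
\end{equation}
and he determined when the candidate works. It fails for $L^\infty$ and for the
exponential targets, and then there is no optimal Orlicz domain. Orlicz targets
were treated in \cite{CM}, and the general principle behind these results was
found in \cite{MPT}.

For $Y=L^\infty$ and $m=1$ the candidate is $L^n$. In this case Bourgain and
Brezis \cite{BB1,BB2} discovered a remedy: every $l$-form in $W^{1,n}$,
$1\le l\le n-1$, becomes bounded after an exact form in $W^{1,n}$ is subtracted.
Their theorem has been extended to more general operators \cite{VS} and to other
critical smoothness spaces; see \cite{BRWY} and the recent papers
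\cite{Cu,Ar1,DDS,Ar2}. These works concern the target $L^\infty$. If no regularity
is required of the correction, the problem is dual to estimates for Riesz
potentials of fields satisfying a cocanceling constraint. Such estimates are
known at the Lorentz endpoint \cite{HS,Sto}, and Breit, Cianchi and Spector
\cite{BCS1,BCS2} obtained them in r.i.\ spaces. To our knowledge, the problem
with a regular correction has not been solved for general pairs $X$, $Y$. We
solve it here.

Let $P=\sum_{|\gamma|=k}P_\gamma\partial^\gamma$, where $k\ge1$ and the
$P_\gamma\colon\R^M\to\R^N$ are linear maps. Consider the conditions
\begin{itemize}
\item[(S)] the ranges of the maps $P_\gamma$ span $\R^N$;
\item[(K)] $P^*\Phi=0$ for some nonzero $\Phi\in C_c^\infty(\R^n;\R^N)$.
\end{itemize}
Condition (S) says that the formal adjoint $P^*$ is cocanceling in the sense of
\cite{VS}. Both conditions hold for the gradient, the symmetric gradient, the
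Hessian, and the exterior derivative with values in $l$-forms, $1\le l\le n-1$.
Below, $u$ takes values in $\R^N$ and $\psi$ in $\R^M$. Define
\[
 Tf(t)=\sup_{s\ge t^\beta}s^\alpha f^*(s),\qquad t\in(0,1).
\]
Finally, fix $x_0\in\Omega$ and let $\mu_0\in\fM_d$ be the normalization of
$|x-x_0|^{d-n}\,dx$ on $\Omega$. For $d=n$ this is Lebesgue measure.

\begin{theoremA}
Let $P$ satisfy {\rm(S)} and {\rm(K)}, and let $X$, $Y$ be arbitrary r.i.\
spaces. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $\mu\in\fM_d$ there is $C$ such that each
$u\in W^mX(\Omega)$ admits $\psi\in W^{m+k}X(\Omega)$ with
\[
 \|\psi\|_{W^{m+k}X}+\|\Tr(u-P\psi)\|_{Y(\mu)}\le C\|u\|_{W^mX}.
\]
\item[(ii)] Each $u\in W^mX(\Omega)$ has the form $v+P\psi$, where
$v\in Y(\mu_0)$ and $\psi$ is a distribution on $\Omega$.
\item[(iii)] $\|t^{\alpha\beta}f^*(t^\beta)\|_Y\lesssim\|f\|_X$ for $f\in X$.
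\item[(iv)] $\|Tf\|_Y\lesssim\|f\|_X$ for $f\in X$.
\end{enumerate}
In {\rm(i)} one can take $\psi\in W^{m+k}_0X(\Omega)$ whenever
$u\in W^m_0X(\Omega)$.
\end{theoremA}

For Lebesgue measure, the criterion is simply
$\|t^{m/n}f^*(t)\|_Y\lesssim\|f\|_X$. Condition (K) is used only for the
necessity of (iii). Condition (S) cannot be dropped: if it fails, one component
of $u$ is unaffected by $P\psi$, and (i) reduces to the ordinary embedding.

Call the pair $(X,Y)$ \emph{admissible} if it satisfies (iii). Our second result
shows that the candidate \eqref{eq:cand} never fails modulo potentials.

\begin{theoremB}
Let $Y$ be a Marcinkiewicz endpoint space or an Orlicz space, with fundamental
function $\varphi$, and let $L^A$ be an Orlicz space.
\begin{enumerate}
\item[(a)] The pair $(L^A,Y)$ is admissible if and only if
$t^\alpha\varphi(t^{1/\beta})\lesssim\varphi_{L^A}(t)$ on $(0,1)$. Hence the
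largest admissible Orlicz domain exists, and it is the space $L^B$ given by
\eqref{eq:cand}.
\item[(b)] If $Y$ is a Marcinkiewicz space, the largest admissible r.i.\ domain
is the Marcinkiewicz space with fundamental function \eqref{eq:cand}.
\item[(c)] The smallest admissible Orlicz target for $L^A$ exists. Its
fundamental function is equivalent to
$\inf_{t\le s\le1}s^{-\alpha\beta}\varphi_{L^A}(s^\beta)$.
\end{enumerate}
\end{theoremB}

Theorem~A rests on a rearrangement estimate in which no function space appears.
In particular, one correction serves all admissible pairs at once. We write
$D^\ell u=\sum_{i=0}^\ell|\nabla^iu|$.

\begin{theoremC}
Let $P$ satisfy {\rm(S)} and let $\mu\in\fM_d$. For every $u\in W^{m,1}(\Omega)$
there is $\psi\in W^{m+k,1}(\Omega)$ such that, with $f=(D^mu)^*$ and
$v=\Tr(u-P\psi)$,
\begin{align}
 \int_0^t(D^{m+k}\psi)^*(r)\,dr&\le C\int_0^tf(r)\,dr,\label{eq:C1}\\
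 \int_0^tr^{-\kappa}v_\mu^*(r)\,dr&\le C\int_0^tr^{-\kappa}\,Tf(r)\,dr\label{eq:C2}
\end{align}
for all $t\in(0,1)$. The constant $C$ does not depend on $u$. If
$u\in W_0^{m,1}(\Omega)$, one can take $\psi\in W_0^{m+k,1}(\Omega)$.
\end{theoremC}

The correction cannot in general depend linearly on $u$
\cite[Proposition~2]{BB1}, so interpolation of linear operators does not apply.
Correcting the scales of $u$ one at a time and adding the results would only give
back $H_\alpha^\beta$. We argue by duality and show that, at every scale, a
measure is either detected by potentials \emph{at that same scale} or it
disperses, and that the dispersive scales have a summable total contribution
(Proposition~\ref{prop:key}). The idea of playing dispersion against a
telescoping sum of masses comes from Stolyarov \cite{Sto}, and testing against
polynomial potentials comes from Van Schaftingen \cite{VS}. We implement these
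ideas through a greedy matching of positive and negative masses and the level
sets of a fractional maximal function. This loses nothing at $L^1$ or $L^\infty$,
which is why no condition on Boyd indices is needed.

We claim no priority for the target $L^\infty$ on the Lebesgue and Lorentz
scales; the contribution is the characterization for all pairs. The proof is not
constructive, and it does not cover the John domains and Maz'ya classes that are
also considered in \cite{Mu}.

Section~\ref{sec:fs} fixes notation. Theorem~C is proved in Section~\ref{sec:C},
and Theorems~A and~B in Section~\ref{sec:AB}. Section~\ref{sec:app} gives
examples and an application to the divergence equation.

\section{Function spaces}\label{sec:fs}

Constants implicit in $\lesssim$ and $\simeq$ may depend on $n,m,d,P,\Omega,\mu$,
and on the function spaces when these are present. Balls are open, and $cB$ is
the concentric dilate of $B$. We write $\|F\|$ for the total variation of a
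measure $F$ and $\langle F,w\rangle=\int w\cdot dF$.

\subsection{Rearrangement-invariant spaces}
We follow \cite{BS}. An r.i.\ space $X$ is a rearrangement-invariant Banach
function space on $(0,1)$. Its associate space is $X'$ and its fundamental
function is $\varphi_X$. The nonincreasing rearrangement $f^*$ is extended by
zero beyond the measure of the underlying space, and
$f^{**}(t)=\frac1t\int_0^tf^*$. If $v^*_\mu$ is the rearrangement of $|v|$ with
respect to $\mu\in\fM_d$, then
\[
 \|v\|_{Y(\mu)}=\|v_\mu^*\|_Y=\sup_{\|g\|_{Y'}\le1}\int_0^1v_\mu^*\,g^* .
\]
The inequality $f^{**}\le g^{**}$ implies $\|f\|_X\le\|g\|_X$. A linear operator
bounded on $L^1$ and on $L^\infty$ is bounded on $X$; this applies to dilations.
Hardy's lemma states that if $f,g\ge0$ and $\int_0^tf\le\int_0^tg$ for all $t$,
then $\int fh\le\int gh$ for every nonincreasing $h\ge0$. The Marcinkiewicz space
$M_\varphi$ has the norm $\sup_t\varphi(t)f^{**}(t)$. It is the largest r.i.\
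space with fundamental function $\varphi$.

\subsection{Orlicz spaces}
A Young function is a convex left-continuous $A\colon[0,\infty)\to[0,\infty]$
with $A(0)=0$ that is neither identically $0$ nor identically $\infty$ on
$(0,\infty)$. Thus $L^1$ and $L^\infty$ are Orlicz spaces. With the Luxemburg
norm and $A^{-1}(t)=\sup\{y:A(y)\le t\}$, we have
$\varphi_{L^A}(t)=1/A^{-1}(1/t)$. Every quasiconcave function is equivalent to
the fundamental function of an Orlicz space, and $L^A\subset L^B$ if and only if
$\varphi_{L^B}\lesssim\varphi_{L^A}$; see \cite{MPT}.

\subsection{Sobolev spaces}
The norm of $W^\ell X(\Omega)$ is $\|(D^\ell u)^*\|_X$. The subspace
$W_0^\ell X(\Omega)$ consists of the functions whose extension by zero lies in
$W^{\ell,1}(\R^n)$. We use three known results.
\begin{enumerate}
\item[(1)] Each of $\Omega$ and $\R^n\setminus\overline\Omega$ has a linear
extension operator bounded on both $W^{m,1}$ and $W^{m,\infty}$
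\cite[Chapter~VI]{St}.
\item[(2)] On $\Omega$ and on $\R^n$, the $K$-functional satisfies
$K(t,u;W^{m,1},W^{m,\infty})\simeq\int_0^t(D^mu)^*$ \cite{DS}.
\item[(3)] In any Banach couple, suppose that $K(t,u)\le\sum_j\phi_j(t)$ with
positive concave $\phi_j$ and $\sum_j\phi_j(1)<\infty$. Then $u=\sum_ju_j$ with
$K(t,u_j)\le c\,\phi_j(t)$, where $c$ is absolute \cite[Theorem~3.2.7]{BK}.
\end{enumerate}

For $j\ge0$ put $\tau_j=2^{-jn}$ and $\sigma_j=2^{-jd}=\tau_j^{1/\beta}$, so that
$\sigma_j^{1-\kappa}=\tau_j^{1-\alpha}$. Let $\rho_j$ be the radius of a ball of
measure $\tau_j$. Let $O=\Omega$ if zero boundary values are prescribed, and
$O=\R^n$ otherwise. For $\ell\in\{m,m+k\}$, let $\cA_j^\ell$ be the set of
continuous $w\in W^{\ell,1}(\R^n)\cap W^{\ell,\infty}(\R^n)$ that vanish outside
$O$ and satisfy
\[
 \|D^\ell w\|_\infty\le\tau_j^{-\alpha},\qquad
 \|D^\ell w\|_1\le\tau_j^{1-\alpha}.
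\]
Elements of $\cA_j^m$ take values in $\R^N$ and those of $\cA_j^{m+k}$ in $\R^M$.
Clearly $P\cA_j^{m+k}\subset C\cA_j^m$.

\begin{lemma}\label{lem:atoms}
Let $u\in W^{m,1}(\Omega)$, with $u\in W_0^{m,1}(\Omega)$ if $O=\Omega$, and let
$f=(D^mu)^*$. There are $w_j\in\cA_j^m$ and $a_j\ge0$ such that
$u=\sum_{j\ge0}a_j\tau_j^\alpha w_j$ in $W^{m,1}(\Omega)$ and
\begin{equation}\label{eq:aj}
 a_j\lesssim f(\tau_{j+1}),\qquad
 \sum_ja_j\min\{t,\tau_j\}\lesssim\int_0^tf,\quad t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $a_0=f(\tau_1)$ and $a_j=f(\tau_{j+1})-f(\tau_j)$ for $j\ge1$. Then
$f\le\sum_ja_j\chi_{(0,\tau_j)}\le f(2^{-n}\,\cdot)$, which gives \eqref{eq:aj}.
Extend $u$ to $\R^n$ by (1), or by zero if $O=\Omega$. By (2), the extension
satisfies $K(t,u)\lesssim\sum_ja_j\min\{t,\tau_j\}$. By (3) and (2),
$u=\sum_ju_j$ with $\|D^mu_j\|_\infty\lesssim a_j$ and
$\|D^mu_j\|_1\lesssim a_j\tau_j$.

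If $O=\Omega$, subtract from each $u_j$ the extension of its restriction to
$\R^n\setminus\overline\Omega$. This preserves the sum and, up to constants, the
bounds. It remains to normalize the $u_j$ and to multiply all $a_j$ by a
constant.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

For a nonnegative Borel measure $\nu$ on $\R^n$ define
\[
 M_m\nu(x)=\sup_{B(y,r)\ni x}r^{m-n}\nu(B(y,r)),\qquad
 b_\nu(\tau)=\tau^{1-\alpha}(M_m\nu)^{**}(\tau),
\]
where the rearrangement is taken on $\R^n$. Let $p=1/(1-\alpha)=n/(n-m)$ and
$E_\lambda=\{M_m\nu>\lambda\}$. The quantity $b_\nu(\tau)$ is subadditive in
$\nu$. Vitali's covering lemma gives $|E_\lambda|\lesssim(\|\nu\|/\lambda)^p$,
and therefore
\begin{equation}\label{eq:weak}
 b_\nu(\tau)\lesssim\|\nu\|.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\nu$ be finite and compactly supported, and let $\lambda>0$. The set
$E_\lambda$ is covered by balls $B_a=B(x_a,r_a)$ such that
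$10B_a\subset E_\lambda$, the balls $3B_a$ have bounded overlap, and
$\nu(3B_a)\le11^n\lambda r_a^{n-m}$. Moreover, for $K\ge13^n$ and
$\varepsilon_K=(11^n/K)^{1/(n-m)}$,
\begin{equation}\label{eq:goodl}
 |E_{K\lambda}|\lesssim K^{-p}\sum_a\theta_a^{p-1}r_a^n,\qquad\text{where}\quad
 \theta_a=\sup_{y\in2B_a}\frac{\nu(B(y,\varepsilon_Kr_a))}{\lambda r_a^{n-m}}\le11^n .
\end{equation}
Consequently, with a constant depending only on $n$ and $m$,
\begin{equation}\label{eq:mono}
 |E_\lambda|\le\tau\quad\Longrightarrow\quad
 b_\nu(\tau')\lesssim\lambda\tau^{1/p}\quad\text{for all }\tau'\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
The set $E_\lambda$ is open and bounded. Take a Whitney covering with
$10r_a=\dist(x_a,\R^n\setminus E_\lambda)$ and with the balls $\frac15B_a$
disjoint. The balls $3B_a$ then have bounded overlap. Since $11B_a$ contains a
point outside $E_\lambda$, we have $\nu(11B_a)\le\lambda(11r_a)^{n-m}$.

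Let $B=B(y,r)$ meet $B_a$ and satisfy $\nu(B)>K\lambda r^{n-m}$. If $r\ge r_a$,
then $13B\supset11B_a$, so $\nu(B)\le\lambda(13r)^{n-m}$, which is impossible.
Thus $r<r_a$, $y\in2B_a$ and $B\subset3B_a$. The bound for $\nu(3B_a)$ now gives
$r<\varepsilon_Kr_a$, and hence $\nu(B)\le\theta_a\lambda r_a^{n-m}$.

Such balls cover $E_{K\lambda}\cap B_a$. For a disjoint Vitali subfamily $(B^i)$
we obtain
\[
 |E_{K\lambda}\cap B_a|\lesssim\sum_i\Bigl(\frac{\nu(B^i)}{K\lambda}\Bigr)^p
 \le\frac{(\theta_a\lambda r_a^{n-m})^{p-1}\,\nu(3B_a)}{(K\lambda)^p}
 \lesssim K^{-p}\theta_a^{p-1}r_a^n .
\]
This proves \eqref{eq:goodl}. In particular
$|E_{K\lambda}|\lesssim K^{-p}|E_\lambda|$ for all $K\ge1$. If
$|E_\lambda|\le\tau$, it follows that
$(M_m\nu)^*(s)\lesssim\lambda(\tau/s)^{1/p}$ for $s\le\tau$. Integration yields
\eqref{eq:mono}.
\end{proof}

For $m=1$ the next inequality is a weighted form of the Meyers--Ziemer theorem
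\cite{MZ}; see also \cite{BMO}. We include its short proof.

\begin{lemma}\label{lem:MZ}
For $w\in C_c^\infty(\R^n)$ and every nonnegative Borel measure $\nu$,
\begin{equation}\label{eq:MZ}
 \int|w|\,d\nu\lesssim\int|\nabla^mw|\,M_m\nu\,dx .
\end{equation}
For $w\in\cA_j^m$ and finite compactly supported $\nu$,
\begin{equation}\label{eq:atom}
 \int|w|\,d\nu\lesssim b_\nu(\tau_j),\qquad \|\nabla w\|_\infty\lesssim\rho_j^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=1$, and let $V$ be a bounded smooth open set. Each point of $V$ is the
center of a ball $B$ with $|B\cap V|=|B|/2$. By the relative isoperimetric
inequality, its radius satisfies
$r^{n-1}\lesssim\mathcal H^{n-1}(B\cap\partial V)$. A disjoint Vitali subfamily
gives
\[
 \nu(V)\le\sum_i\nu(5B^i)\lesssim\sum_ir_i^{n-1}\inf_{B^i}M_1\nu
 \lesssim\int_{\partial V}M_1\nu\,d\mathcal H^{n-1}.
\]
The coarea formula now yields \eqref{eq:MZ}.

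For $m\ge2$ we use induction. It suffices to check that
$M_{m-1}(M_1\nu\,dx)\lesssim M_m\nu$. Let $B\ni x$ have radius $r$. Separating
balls of radius at most $r$ from larger ones, we get
$M_1\nu\le M_1(\nu|_{3B})+Cr^{1-m}M_m\nu(x)$ on $B$. The weak type estimate for
$M_1$ gives $\int_BM_1(\nu|_{3B})\lesssim r\,\nu(3B)$. Hence
$\int_BM_1\nu\lesssim r^{n-m+1}M_m\nu(x)$, as required.

If $w\in\cA_j^m$ is a test function, then \eqref{eq:MZ} and Hardy's lemma bound
$\int|w|\,d\nu$ by a multiple of
$\tau_j^{-\alpha}\int_0^{\tau_j}(M_m\nu)^*=b_\nu(\tau_j)$. The general case
follows by cutting off and mollifying. Taking $\nu$ to be a Dirac mass and using
\eqref{eq:weak}, we find $\|w\|_\infty\lesssim1$. The gradient bound follows from
$\|\nabla w\|_\infty\lesssim\|w\|_\infty^{1-1/m}\|\nabla^mw\|_\infty^{1/m}$.
\end{proof}

If $\mu\in\fM_d$, then $M_m\mu$ is bounded. By \eqref{eq:MZ}, restriction of
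smooth functions therefore extends to a bounded operator
$\Tr\colon W^{m,1}(\Omega)\to L^1(\mu)$. On $\cA_j^m$ it is ordinary restriction.

From now on $P$ satisfies (S). Let $e_1,\dots,e_N$ be the standard basis of
$\R^N$.

\begin{lemma}\label{lem:test}
For every $\delta>0$ there are $\varepsilon\in(0,1)$ and smooth functions
$\zeta,\Psi_1,\dots,\Psi_N$, compactly supported in $B(0,1)$, such that
$0\le\zeta\le1$, $\zeta=1$ on $B(0,\varepsilon)$, and
$|P\Psi_i-\zeta e_i|\le\delta$ for all $i$.
\end{lemma}

\begin{proof}
By (S), $e_i=\sum_\gamma P_\gamma z_\gamma$ for some $z_\gamma\in\R^M$. The
polynomial $\pi_i=\sum_\gamma x^\gamma z_\gamma/\gamma!$ is homogeneous of degree
$k$, and $P\pi_i=e_i$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $L\ge1$ put
$\zeta(x)=\chi(L^{-1}\log(1/|x|))$ and $\Psi_i=\zeta\pi_i$. Since
$|\nabla^l\zeta|\lesssim L^{-1}|x|^{-l}$ for $1\le l\le k$, the Leibniz rule
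gives $|P\Psi_i-\zeta e_i|\lesssim L^{-1}$. Take $L$ large and
$\varepsilon=e^{-L}$.
\end{proof}

For a finite compactly supported $\R^N$-valued measure $F$, define the seminorms
\[
 [F]_j=\sup_{w\in\cA_j^m}\langle F,w\rangle,\qquad
 [F]_j^P=\sup_{\psi\in\cA_j^{m+k}}\langle F,P\psi\rangle .
\]
By \eqref{eq:atom}, both are $\lesssim b_{|F|}(\tau_j)$. The next lemma is the
dichotomy between detection and dispersion.

\begin{lemma}\label{lem:dich}
There is an integer $\Lambda\ge1$ with the following property. Let $j\ge0$, and
let $G=(G_1,\dots,G_N)$ be a finite compactly supported measure carried by
$\{x:\dist(x,\R^n\setminus O)>2\rho_j\}$. Assume that each $G_i$ has constant
sign on every ball of radius $\rho_j$, and put $\nu=\sum_i|G_i|$. Then either
\begin{equation}\label{eq:det}
 b_\nu(\tau_j)\lesssim[G]_j^P,
\end{equation}
or
\begin{equation}\label{eq:disp}
 b_\nu(\tau_{j'})\le\tfrac12\,b_\nu(\tau_j)\quad\text{for all }j'\ge j+\Lambda .
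\end{equation}
\end{lemma}

\begin{proof}
Assume $\nu\ne0$. Write $\tau=\tau_j$ and $\lambda=(M_m\nu)^*(\tau)>0$. Then
$|E_\lambda|\le\tau$, and \eqref{eq:mono} gives
\[
 \lambda\tau^{1/p}\le b_\nu(\tau)\lesssim\lambda\tau^{1/p}.
\]
Let $\theta\in(0,1)$ be chosen below. Apply Lemma~\ref{lem:test} with
$\delta=\theta/(2N11^n)$, and fix $K\ge13^n$ with $\varepsilon_K\le\varepsilon$.
Take the balls of Lemma~\ref{lem:cover}. They satisfy $r_a\le\rho_j/10$ and
$\sum_ar_a^n\lesssim\tau$. Call an index $a$ \emph{heavy} if $\theta_a>\theta$.

Suppose first that $\sum_{a\text{ heavy}}r_a^n\le\theta^{p-1}\tau$. By
\eqref{eq:goodl},
\[
 |E_{K\lambda}|\le\tau'':=CK^{-p}\theta^{p-1}\tau,
\]
with $C$ independent of $K$ and $\theta$. We apply \eqref{eq:mono} at the level
$K\lambda$. For $\tau'\le\tau''$ it gives
\[
 b_\nu(\tau')\le C'K\lambda(\tau'')^{1/p}\le C''\theta^{\alpha}\,b_\nu(\tau),
\]
and $C''$ is again independent of $K$ and $\theta$. Fix $\theta$ so that
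$C''\theta^\alpha\le\frac12$. This fixes $K$ and the $\Psi_i$. Then
\eqref{eq:disp} holds for any $\Lambda$ with
$2^{-n\Lambda}\le CK^{-p}\theta^{p-1}$.

In the opposite case there is a finite set $I$ of heavy indices with
$\sum_{a\in I}r_a^n>\theta^{p-1}\tau$. For $a\in I$ choose $y_a\in2B_a$ and
$i=i(a)$ such that
\[
 |G_i|\bigl(B(y_a,\varepsilon r_a)\bigr)>\frac\theta N\,\lambda r_a^{n-m}.
\]
The ball $B(y_a,r_a)$ lies in $3B_a$. It has positive $\nu$-measure, so it also
lies in $O$. The component $G_i$ has a constant sign $s_a$ on this ball. Put
\[
 \psi_a(x)=s_a\,r_a^{m+k}\,\Psi_i\Bigl(\frac{x-y_a}{r_a}\Bigr).
\]
By Lemma~\ref{lem:test},
\[
 \langle G,P\psi_a\rangle
 \ge r_a^m\Bigl(\frac\theta N\lambda r_a^{n-m}-\delta\,\nu(3B_a)\Bigr)
 \ge\frac\theta{2N}\,\lambda r_a^n .
\]
Let $\psi=\tau^{-\alpha}\sum_{a\in I}\psi_a$. By bounded overlap,
$D^{m+k}\psi\lesssim\tau^{-\alpha}\chi_{E_\lambda}$, so $\psi\in C\cA_j^{m+k}$.
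Moreover
$\langle G,P\psi\rangle\gtrsim\lambda\tau^{1-\alpha}\gtrsim b_\nu(\tau)$. This is
\eqref{eq:det}.
\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $C_1$ such that the numbers
$\eta_j(F)=\bigl([F]_j-C_1[F]_j^P\bigr)_+$ satisfy
\[
 \sum_{j\ge0}\eta_j(F)\lesssim\|F\|
\]
for every finite compactly supported $\R^N$-valued measure $F$.
\end{proposition}

\begin{proof}
Move the mass of each cube of a fine grid to its center. This does not increase
$\|F\|$. By the gradient bound in \eqref{eq:atom}, the change in $[F]_j$ and
$[F]_j^P$ tends to zero with the mesh, for each fixed $j$. By Fatou's lemma we
may thus assume that $F$ is a finite sum of point masses.

\emph{Step 1: matching.} Treat each component $F_i$ separately. Among the pairs
of points carrying masses of opposite signs, choose a closest pair $x,y$, with
the positive mass at $x$. Subtract the dipole $c(\delta_x-\delta_y)$, where $c$
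is the smaller of the two absolute masses. Repeat with the remainder. Each step
removes a point from the support, so the process terminates. The lengths $|x-y|$
are nondecreasing, and the variation measure of the remainder is nonincreasing.
The sum of the coefficients $c$ over all components is $\lesssim\|F\|$.

Write $\varrho(x)=\dist(x,\R^n\setminus O)$, with $\varrho=\infty$ if $O=\R^n$.
Let $G^j$ be the remainder after all dipoles of length at most $2\rho_j$ have
been subtracted, restricted to $\{\varrho>2\rho_j\}$. In each component of $G^j$,
masses of opposite signs are more than $2\rho_j$ apart. Hence
Lemma~\ref{lem:dich} applies to $G^j$. The measures $\nu_j=\sum_i|G_i^j|$ are
nondecreasing in $j$, and $\|\nu_j\|\lesssim\|F\|$.

Put
\[
 \omega_j=\sum_{\substack{\text{dipoles}\\|x-y|\le2\rho_j}}c\,\frac{|x-y|}{\rho_j}
 +\int_{\{\varrho\le2\rho_j\}}\frac{\varrho}{\rho_j}\,d|F| .
\]
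Summing geometric series gives $\sum_j\omega_j\lesssim\|F\|$. Functions in
$\cA_j^m$ vanish outside $O$ and have Lipschitz constant $\lesssim\rho_j^{-1}$.
Therefore $[F-G^j]_j+[F-G^j]_j^P\lesssim\omega_j$. With
$b_j=b_{\nu_j}(\tau_j)$, we obtain from \eqref{eq:atom}
\begin{equation}\label{eq:compare}
 [F]_j\lesssim b_j+\omega_j,\qquad [G^j]_j^P\le[F]_j^P+C\omega_j .
\end{equation}

\emph{Step 2: summation.} If $G^j$ satisfies \eqref{eq:det}, then
\eqref{eq:compare} gives $[F]_j\le C_1[F]_j^P+C\omega_j$. This defines $C_1$, and
$\eta_j(F)\lesssim\omega_j$ for all such $j$.

Let $J$ be the set of the remaining indices. By \eqref{eq:compare}, it suffices
to prove $\sum_{j\in J}b_j\lesssim\|F\|$. Let $j_1<\dots<j_q$ be elements of $J$
in one residue class modulo $\Lambda$. By subadditivity, \eqref{eq:disp} and
\eqref{eq:weak},
\[
 b_{j_{l+1}}\le b_{\nu_{j_l}}(\tau_{j_{l+1}})
   +b_{\nu_{j_{l+1}}-\nu_{j_l}}(\tau_{j_{l+1}})
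 \le\tfrac12b_{j_l}+C\bigl(\|\nu_{j_{l+1}}\|-\|\nu_{j_l}\|\bigr).
\]
The last terms telescope, and $b_{j_1}\lesssim\|F\|$. Hence
$\sum_lb_{j_l}\le\frac12\sum_lb_{j_l}+C\|F\|$. Absorb the first term on the
right, take the supremum over all such finite sequences, and sum over the
$\Lambda$ residue classes.
\end{proof}

We need a localized form of this estimate. Define
\[
 Ug(t)=\sup_{s\ge t}s^\kappa g^*(s).
\]

\begin{lemma}\label{lem:tail}
Let $\mu\in\fM_d$ and $g\in L^\infty(\mu;\R^N)$, and write $g^*=g^*_\mu$. Then
\[
 \sum_{j\ge i}\eta_j(g\mu)\lesssim\int_0^{\sigma_i}g^*+\sigma_i^{1-\kappa}\,Ug(\sigma_i),
 \qquad i\ge0 .
\]
\end{lemma}

\begin{proof}
Let $g_1=g\chi_{\{|g|>g^*(\sigma_i)\}}$ and $g_2=g-g_1$. Then
$\|g_1\mu\|\le\int_0^{\sigma_i}g^*$, and
$g_2^*(s)\le s^{-\kappa}Ug(\sigma_i)$ for all $s>0$. Since $d(1-\kappa)=n-m$,
\[
 \int_{B(x,r)}|g_2|\,d\mu\le\int_0^{Cr^d}g_2^*\lesssim r^{n-m}\,Ug(\sigma_i).
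\]
Thus $M_m(|g_2|\mu)\lesssim Ug(\sigma_i)$, and so
\[
 \eta_j(g\mu)\le\eta_j(g_1\mu)+[g_2\mu]_j+C_1[g_2\mu]_j^P
 \le\eta_j(g_1\mu)+C\tau_j^{1-\alpha}\,Ug(\sigma_i).
\]
Sum over $j\ge i$ and apply Proposition~\ref{prop:key} to $g_1\mu$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $u=\sum_jc_jw_j$ with $c_j=a_j\tau_j^\alpha$, as in Lemma~\ref{lem:atoms}.
Define
\begin{equation}\label{eq:h}
 h_j=\max_{0\le i\le j}\tau_i^\alpha f(\tau_{i+1}),\qquad
 \delta_j=h_j-h_{j-1},\qquad h=\sum_{j\ge0}\delta_j\chi_{(0,\sigma_j)},
\end{equation}
where $h_{-1}=0$. Then $c_j\lesssim h_j$. Since $h=h_j$ on
$[\sigma_{j+1},\sigma_j)$, we have
\begin{equation}\label{eq:hT}
 0\le\delta_j\le\tau_j^\alpha f(\tau_{j+1}),\qquad
 Tf(t)\le h(t)\le2^m\,Tf(2^{-d}t).
\end{equation}
In particular $\int_0^1r^{-\kappa}h(r)\,dr\lesssim\|f\|_1$. For a constant $C_2$
to be chosen, consider the following subsets of $L^1(\mu;\R^N)$:
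\begin{align*}
 \mathcal K&=\Bigl\{\sum_jc_j(w_j-C_1P\psi_j):\ \psi_j\in\cA_j^{m+k}\Bigr\},\\
 \mathcal B&=\Bigl\{v:\ \int_0^tr^{-\kappa}v_\mu^*(r)\,dr
   \le2C_2\int_0^tr^{-\kappa}h(r)\,dr\ \text{ for all }t\in(0,1]\Bigr\}.
\end{align*}
Each $\cA_j^{m+k}$ is convex. It is compact in $C^k_{\rm loc}(\R^n)$ by the
Arzel\`a--Ascoli theorem and weak$^*$ lower semicontinuity of its defining norms.
By \eqref{eq:atom}, the $j$th term of the series has $L^1(\mu)$ norm
$\lesssim a_j\tau_j$, and these bounds are summable. Hence $\mathcal K$ is convex
and compact. The set $\mathcal B$ is closed by Fatou's lemma. It is convex
because $v\mapsto\int_0^tr^{-\kappa}v_\mu^*$ is a norm, the weight being
nonincreasing.

We claim that $\mathcal K\cap\mathcal B\ne\emptyset$ if $C_2$ is large.
Otherwise the Hahn--Banach theorem gives $g\in L^\infty(\mu;\R^N)$ with
\begin{equation}\label{eq:sep}
 \sup_{v\in\mathcal B}\int g\cdot v\,d\mu<\inf_{v\in\mathcal K}\int g\cdot v\,d\mu .
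\end{equation}
The $\psi_j$ can be chosen independently, so the right side is at most
$\sum_jc_j\eta_j(g\mu)$. By Lemma~\ref{lem:tail},
\[
 \sum_jc_j\eta_j(g\mu)\lesssim\sum_i\delta_i\sum_{j\ge i}\eta_j(g\mu)
 \lesssim S:=\sum_i\delta_i\Bigl(\int_0^{\sigma_i}g^*+\sigma_i^{1-\kappa}Ug(\sigma_i)\Bigr).
\]
To estimate the left side, choose $s_i\in[\sigma_i,1]$ with
$s_i^\kappa g^*(s_i)\ge\frac12Ug(\sigma_i)$. As $\mu$ has no atoms, for each
$s\in(0,1]$ there is a set $V_s$ with $\mu(V_s)=s$ and
$\int_{V_s}|g|\,d\mu=\int_0^sg^*$. With the convention $0/0=0$, put
\[
 v=C_2\,\frac g{|g|}\sum_i\delta_i
 \Bigl(\chi_{V_{\sigma_i}}+\bigl(\sigma_i/s_i\bigr)^{1-\kappa}\chi_{V_{s_i}}\Bigr).
\]
Since $(\sigma_i/s_i)\min\{t,s_i\}\le\min\{t,\sigma_i\}$, the triangle inequality
shows that $v\in\mathcal B$. Moreover $\int g\cdot v\,d\mu\ge\frac12C_2S$. For
$C_2$ large, independently of $u$ and $g$, this contradicts \eqref{eq:sep}.

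Take $(\psi_j)$ representing a point of $\mathcal K\cap\mathcal B$, and let
$\psi=C_1\sum_jc_j\psi_j$. The series converges in $W^{m+k,1}(\R^n)$, and $\psi$
vanishes outside $O$. By \eqref{eq:aj},
\[
 \int_0^t(D^{m+k}\psi)^*\le C_1\sum_ja_j\min\{t,\tau_j\}\lesssim\int_0^tf,
\]
which is \eqref{eq:C1}. By continuity of the trace, $\Tr(u-P\psi)$ is the chosen
point of $\mathcal B$. Together with \eqref{eq:hT} and a change of variables,
this gives \eqref{eq:C2}.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

The conditions of Theorem~A will be linked through the inequality
\begin{equation}\label{eq:bil}
 \sum_{j\ge1}\tau_j^\alpha\sigma_j\,f^*(\tau_j)\,g^*(\sigma_j)
 \lesssim\|f\|_X\|g\|_{Y'} .
\end{equation}
The next lemma inserts a supremum into either factor. Similar self-improvements
for supremum operators appear in \cite{KP,EMMP}.

\begin{lemma}\label{lem:sup}
If \eqref{eq:bil} holds for all $f$ and $g$, then
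\[
 \int_0^1g^*(t)\,Tf(t)\,dt+\int_0^1f^*(t)\,Ug(t^{1/\beta})\,dt
 \lesssim\|f\|_X\|g\|_{Y'} .
\]
\end{lemma}

\begin{proof}
Put $q_j=\tau_j^\alpha\sigma_j$, so that $q_j/\tau_j=\sigma_j^\kappa$ and
$q_j/\sigma_j=\tau_j^\alpha$. The second integral is at most a multiple of
\[
 \Sigma=\sum_{j\ge1}\tau_jf^*(\tau_j)\max_{1\le i\le j}\frac{q_i}{\tau_i}\,g^*(\sigma_i).
\]
Let $i(j)\le j$ be an index at which the maximum is attained. The sets
$S_i=\bigcup_{j:\,i(j)=i}[\tau_{j+1},\tau_j)$ are disjoint, $|S_i|\le\tau_i$, and
\[
 \Sigma\le2\sum_{i\ge1}q_i\,g^*(\sigma_i)\,\frac1{\tau_i}\int_{S_i}f^* .
\]
The linear operator
\[
 R\phi=\sum_{i\ge1}\Bigl(\frac1{\tau_i}\int_{S_i}\phi\Bigr)\chi_{[\tau_i,\tau_{i-1})}
\]
has norm at most $1$ on $L^\infty$ and at most $2^n$ on $L^1$. Hence it is
bounded on $X$. The function $\tilde f(t)=(Rf^*)^*(t/2)$ therefore satisfies
$\|\tilde f\|_X\lesssim\|f\|_X$. Also
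$\tilde f(\tau_i)\ge\tau_i^{-1}\int_{S_i}f^*$, because
$\tau_{i-1}-\tau_i\ge\tau_i$. Applying \eqref{eq:bil} to $\tilde f$ and $g$
bounds $\Sigma$.

We used only that $(\tau_j)$ is geometric with ratio in $[2^{-n},\frac12]$. The
same is true of $(\sigma_j)$, since $1\le d\le n$. Interchanging
$(f,\tau_j,X)$ and $(g,\sigma_j,Y')$ therefore bounds the first integral.
\end{proof}

We record two elementary estimates, valid for $t\in(0,1]$:
\begin{equation}\label{eq:avg}
 \int_0^tr^{-\kappa}Ug(r)\,dr\lesssim t^{1-\kappa}Ug(t)+\int_0^tg^*,\qquad
 (Tf)^{**}(t)\lesssim\sup_{t^\beta\le s\le1}s^\alpha f^{**}(s).
\end{equation}
Indeed, for $r<t$,
\[
 Ug(r)\le Ug(t)+C\int_{r/2}^ts^{\kappa-1}g^*(s)\,ds,\qquad
 Tf(r)\le Tf(t)+C\int_{r^\beta/2}^{t^\beta}s^{\alpha-1}f^*(s)\,ds .
\]
Integrate in $r$ and use Fubini's theorem. For the second estimate, note that
$\alpha+1/\beta\ge1$ gives
\[
 \int_0^{t^\beta}s^{\alpha-1+1/\beta}f^*(s)\,ds\le t^{1+\alpha\beta}f^{**}(t^\beta).
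\]

\begin{proof}[Proof of Theorem A]
The implications (iv)$\Rightarrow$(iii) and (i)$\Rightarrow$(ii) are immediate.
Pairing (iii) with $g^*$ and integrating over the intervals
$[\sigma_{j+1},\sigma_j)$ gives \eqref{eq:bil}. By Lemma~\ref{lem:sup},
\eqref{eq:bil} implies (iv). It remains to show that \eqref{eq:bil} implies (i)
and that (ii) implies \eqref{eq:bil}.

Assume \eqref{eq:bil}. Let $u\in W^mX(\Omega)$, and take $\psi$, $f$ and $v$ from
Theorem~C. By \eqref{eq:C1}, $\|\psi\|_{W^{m+k}X}\lesssim\|f\|_X$. Let $h$ and
$\delta_j$ be as in \eqref{eq:h}, and let $g\in Y'$. The function $Ug$ is
nonincreasing and $g^*(r)\le r^{-\kappa}Ug(r)$. By \eqref{eq:C2}, Hardy's lemma,
\eqref{eq:hT} and \eqref{eq:avg},
\begin{align*}
 \int_0^1v_\mu^*\,g^*
 &\lesssim\int_0^1r^{-\kappa}h(r)\,Ug(r)\,dr
  =\sum_j\delta_j\int_0^{\sigma_j}r^{-\kappa}Ug(r)\,dr\\
 &\lesssim\int_0^1h\,g^*+\sum_j\tau_jf(\tau_{j+1})\,Ug(\sigma_j)\\
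 &\lesssim\|Tf\|_Y\|g\|_{Y'}+\int_0^1f(t)\,Ug(t^{1/\beta})\,dt .
\end{align*}
By Lemma~\ref{lem:sup}, the last line is $\lesssim\|f\|_X\|g\|_{Y'}$. This proves
(i), together with the assertion on boundary values.

Assume (ii). Let $F\in C_c^\infty(\Omega;\R^N)$ satisfy $P^*F=0$, and write
$F\,dx=\tilde F\,d\mu_0$. If $u=v+P\psi$, then
\[
 \Bigl|\int F\cdot u\,dx\Bigr|=\Bigl|\int\tilde F\cdot v\,d\mu_0\Bigr|
 \le\|\tilde F\|_{Y'(\mu_0)}\|v\|_{Y(\mu_0)} .
\]
By the uniform boundedness principle,
\begin{equation}\label{eq:ubp}
 \Bigl|\int F\cdot u\,dx\Bigr|\lesssim\|\tilde F\|_{Y'(\mu_0)}\|u\|_{W^mX}
\end{equation}
for all such $F$ and all $u$.

Take $\Phi$ from (K). After a dilation we may assume that it is supported in
$B(0,1)$. Fix a unit vector $e$ and a small $\epsilon>0$, and for $j\ge1$ let
$B_j=B(x_0+\epsilon2^{-j}e,\ \epsilon2^{-j-2})$. These balls are disjoint. If
$\epsilon$ is small, they lie in $\Omega$ and satisfy
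$|B_j|\le\tau_j-\tau_{j+1}$ and $\mu_0(B_j)\le\sigma_j-\sigma_{j+1}$. The density
of $\mu_0$ on $B_j$ is comparable to $\sigma_j/\tau_j$.

Let $\Phi_j$ be $\Phi$ translated and dilated to $B_j$, and put
\[
 u=\sum_{j=1}^J\tau_j^\alpha f^*(\tau_j)\,\Phi_j,\qquad
 F=\sum_{j=1}^J\frac{\sigma_j}{\tau_j}\,g^*(\sigma_j)\,\Phi_j .
\]
Then $P^*F=0$. On $B_j$ we have $D^mu\lesssim f^*(\tau_j)$ and
$|\tilde F|\lesssim g^*(\sigma_j)$. Hence $\|u\|_{W^mX}\lesssim\|f\|_X$ and
$\|\tilde F\|_{Y'(\mu_0)}\lesssim\|g\|_{Y'}$. Since $\int F\cdot u$ is comparable
to the $J$th partial sum in \eqref{eq:bil}, letting $J\to\infty$ in
\eqref{eq:ubp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Testing (iii) with $f=\chi_{(0,t)}$ shows that every admissible pair $(X,Y)$
satisfies
\begin{equation}\label{eq:fund}
 t^\alpha\varphi(t^{1/\beta})\le K\varphi_X(t),\qquad t\in(0,1],
\end{equation}
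for some $K$. The right side of \eqref{eq:cand} is the least quasiconcave
majorant of $t^\alpha\varphi(t^{1/\beta})$; see Lemma~3.2 and the proof of
Theorem~C in \cite{Mu}. So \eqref{eq:fund} is equivalent to
$\varphi_{L^B}\lesssim\varphi_X$.

(a) We must show that \eqref{eq:fund} is sufficient when $X=L^A$. A Marcinkiewicz
space contains the Orlicz space with the same fundamental function, so we may
assume that $Y=L^\Gamma$ is an Orlicz space.

Let $\int_0^1A(f^*)\le1$. Fix $s\in(0,1)$ and put $z=\min\{1,1/A(f^*(s))\}$. Then
$s\le z\le1$, and by \eqref{eq:fund},
\[
 f^*(s)\le A^{-1}(1/z)\le Kz^{-\alpha}\,\Gamma^{-1}(z^{-1/\beta}).
\]
Convexity of $\Gamma$ and the inequality $\alpha+1/\beta\ge1$ give
\[
 \Gamma\Bigl(\frac{s^\alpha f^*(s)}K\Bigr)s^{1/\beta-1}
 \le\Bigl(\frac sz\Bigr)^{\alpha+1/\beta-1}\frac1z\le1+A(f^*(s)).
\]
Integrating and substituting $s=t^\beta$, we get
$\int_0^1\Gamma(t^{\alpha\beta}f^*(t^\beta)/K)\,dt\le2$. This proves (iii).

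(b) Let $Z$ be the Marcinkiewicz space with fundamental function \eqref{eq:cand}.
By \eqref{eq:fund}, every admissible domain is contained in $Z$. Conversely, let
$\|f\|_Z\le1$. Then $s^\alpha f^{**}(s)\lesssim1/\varphi(s^{1/\beta})$, so
\eqref{eq:avg} gives $(Tf)^{**}(t)\lesssim1/\varphi(t)$. Thus (iv) holds.

(c) Put $\phi(s)=s^{-\alpha\beta}\varphi_{L^A}(s^\beta)$. By (a), the pair
$(L^A,L^\Gamma)$ is admissible if and only if $\varphi_{L^\Gamma}\lesssim\phi$.
Since $\varphi_{L^\Gamma}$ is nondecreasing, this is equivalent to
$\varphi_{L^\Gamma}(t)\lesssim\inf_{t\le s\le1}\phi(s)$. The function $\phi(s)/s$
is nonincreasing because $\beta(1-\alpha)\le1$. Hence the infimum is
quasiconcave, and the Orlicz space with this fundamental function is the smallest
admissible one.
\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Optimal Orlicz spaces}

\begin{example}
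Let $q=n/m$ and $\gamma>0$. Table~\ref{tab:1} compares the largest Orlicz domains
in the two problems. The middle column follows from \cite[Theorem~A]{Mu} and
\cite{CM}. The last column is obtained by evaluating \eqref{eq:cand}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Target $Y$ & Ordinary embedding & Modulo potentials\\ \hline
$L^s$, $\frac d{n-m}<s<\infty$ & $L^r$, $\frac1r=\frac mn+\frac d{ns}$ & the same $L^r$\\
$\exp L^\gamma$ & none & $L^q(\log L)^{-q/\gamma}$\\
$\exp\exp L^\gamma$ & none & $L^q(\log\log L)^{-q/\gamma}$\\
$L^\infty$ & none & $L^q$
\end{tabular}
\medskip
\caption{Largest Orlicz domains}\label{tab:1}
\end{table}

On the target side, let $X=L^q(\log L)^{-a}$ with $a>0$. The smallest Orlicz
target of the ordinary embedding is $\exp L^{q/(q-1+a)}$; see \cite[Section~5]{Mu}.
By Theorem~B(c), subtracting a potential improves it to $\exp L^{q/a}$, and no
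further improvement is possible among Orlicz spaces. For $m\ge1$ and $d=n-1$, the
improved bound applies to boundary traces.
\end{example}

\subsection{The divergence equation}

\begin{corollary}\label{cor:div}
Let $X$ be an r.i.\ space with both Boyd indices in $(0,1)$, and let $Y$ be any
r.i.\ space. The equation $\Div v=f$ has a solution
$v\in W_0^1X(\Omega)\cap Y(\Omega)$ for every $f\in X(\Omega)$ of mean zero if
and only if
\[
 \|t^{1/n}f^*(t)\|_Y\lesssim\|f\|_X .
\]
In that case one can arrange $\|v\|_{W^1X}+\|v\|_Y\lesssim\|f\|_X$.
\end{corollary}

\begin{proof}
Bogovski\u\i's linear right inverse of the divergence \cite{Bo} maps mean-zero
functions in $L^s(\Omega)$ boundedly into $W_0^{1,s}(\Omega)$ for all
$1<s<\infty$. By Boyd's interpolation theorem \cite{BS}, it gives
$u\in W_0^1X(\Omega)$ with $\Div u=f$ and $\|u\|_{W^1X}\lesssim\|f\|_X$.

Let $(P\psi)_i=\sum_j\partial_j\psi_{ij}$, acting on skew-symmetric matrix fields.
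This operator satisfies (S), it satisfies (K) with $\Phi$ the gradient of a test
function, and $\Div P\psi=0$. If the stated inequality holds, Theorem~A with
$m=1$ and $d=n$ provides the solution $v=u-P\psi$.

Conversely, suppose that the equation is always solvable. Then each
$u\in W_0^1X(\Omega)$ has the same divergence as some $v\in Y(\Omega)$. As in the
proof of Theorem~A, \eqref{eq:ubp} follows for all $u\in W_0^1X(\Omega)$ and all
$F$ that are gradients of test functions. With $\Phi$ as above, only such $u$ and
$F$ were used to derive \eqref{eq:bil}.
\end{proof}

For instance, every mean-zero $f\in L^n(\log L)^{-a}$, $a>0$, is the divergence
of a field $v$ that vanishes on $\partial\Omega$ and satisfies
\[
 \nabla v\in L^n(\log L)^{-a},\qquad v\in\exp L^{n/a}.
\]
Neither the class of data nor the exponential class can be improved among Orlicz
spaces.

\end{document}
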